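\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\Lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cyc}{\mathrm{cyc}}
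\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spe}{\operatorname{sp}}

\begin{document}

\title{Generalized Heegner cycles in Coleman families from a single CM point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk and Lei showed that the anticyclotomic distributions attached to generalized Heegner cycles vary analytically in Coleman families. We give a short proof, in which the interpolating class is the value at one CM point of a tautological class on the modular curve. The same argument bounds the denominators of this distribution-valued class in terms of the slope, with no hypothesis on Perrin-Riou maps.
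\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\ge5$ be a prime and $K$ an imaginary quadratic field in which $p$ splits as $\fp\fp^c$. Consider an eigenform of even weight $\kappa$ whose tame level is a product of split primes, and an anticyclotomic Hecke character of infinity type $(j,-j)$ with $|j|<\kappa/2$. To such a pair, Bertolini, Darmon and Prasanna \cite{BDP} attach a generalized Heegner cycle. Kobayashi \cite{Ko} assembled the classes of these cycles, for a fixed form, into a distribution along the anticyclotomic tower. The main theorem of B\"uy\"ukboduk and Lei \cite[Theorem 1.2]{BL} says that these distributions interpolate along a Coleman family. It also bounds the denominators of the interpolating class, under a hypothesis (IntPR) on a big exponential map.

This article gives a direct proof that does not need (IntPR). It has three steps.
\begin{itemize}
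\item The Galois representation of the family is dual to a piece of overconvergent cohomology. In Section~\ref{sec:taut} we view this duality as a distribution-valued cohomology class $\Phi$ on the modular curve. Since $\Phi$ is an eigenvector for $U_p$, its growth is governed by the slope.
\item We pull $\Phi$ back to one CM point of conductor prime to $p$. This gives a Galois cohomology class with values in distributions on $\Zp$. Its restriction to $\Zp^\times$ is the class we want.
\item The eigenvalue equation for $U_p^s$ identifies the restriction of this class to $1+p^s\Zp$ with the value of $\Phi$ at a CM point whose conductor has $p$-part $p^s$. The moments of that value are the generalized Heegner classes (Sections~\ref{sec:GHC} and~\ref{sec:interp}).
\end{itemize}

\subsection{Set up}
Let $N$ be an integer prime to $p$ all of whose prime factors split in $K$, and fix an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\cong\ZZ/N$. Let $f\in S_k(\Gamma_0(N))$ be a newform of even weight $k\ge 2$ whose Hecke polynomial at $p$ has distinct roots. Let $\lambda$ be one of them, and assume that the $p$-stabilization $f^\lambda$ is not $\theta$-critical. Put $h=v(\lambda)$, where $v(p)=1$. Coefficients lie in a sufficiently large finite extension $L/\QQ_p$ with integers $\cO$.

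We write $\cO_c$ for the order of conductor $c$ in $K$ and $K_c$ for its ring class field. Let $c_0$ be prime to $pN$ and let $\Sigma$ be a finite set of places containing those dividing $Np\infty$. Let $G=G_{K_{c_0},\Sigma}$ be the Galois group of the maximal extension of $K_{c_0}$ unramified outside $\Sigma$. We fix a generator of $\Zp(1)$. We use it to identify modules with their twists and to view the Weil pairing $\langle\,,\rangle$ as $\Zp$-valued.

\subsubsection{Distributions}
Write $\tG=\Gal(K_{p^\infty}/K)=\Gamma\times\Delta$, where $\Gamma\cong\Zp$ has generator $\gamma$ and $\Delta$ is finite. Put $d=v(\#\Delta)$. This number depends only on $p$ and $K$, and it is $0$ if $p$ does not divide the class number. With $\ell(0)=0$ and $\ell(m)=1+\log m/\log p$ for $m\geq1$, set
\[
\cH_h^+(\Gamma)=\prod_{m\ge0}p^{-\lfloor h\ell(m)\rfloor}\Zp\cdot(\gamma-1)^m,\qquad
\cH_h^+(\tG)=\cH_h^+(\Gamma)[\Delta],\qquad \cH_h(\tG)=\cH_h^+(\tG)[1/p].
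\]
The first two modules are compact in the product topology. An element $\sigma\in G$ acts on $\cH_h(\tG)$ and on $\Zp[[\tG]]$ as multiplication by the image of $\sigma^{-1}$. For a character $\chi$ of $\tG$, integration of $\chi^{-1}$ is then an equivariant map $\cH_h(\tG)\to L(\chi)$, after enlarging $L$. The image of a cohomology class under this map is called its \emph{value at $\chi$}.

\subsubsection{Coleman families}
Let $\f$ be the Coleman family through $f^\lambda$, over a small open disc $U$ about $k$ in weight space. Let $\LL\cong\cO[[S]]$ be the ring of functions on $U$ bounded by $1$. The $U_p$-eigenvalue $\ba$ of $\f$ lies in $\lambda\LL^\times$, because the slope is constant. Define
\[
\Theta:\Zp^\times\lra\LL^\times,\qquad \Theta(z)=\omega(z)^{k/2-1}\,(z/\omega(z))^{\boldsymbol\kappa/2-1},
\]
where $\omega$ is the Teichm\"uller character and $\boldsymbol\kappa\in\LL$ is the weight variable. A point $\kappa\in U$ is \emph{classical} if it is an integer $\kappa\geq2$ with $\kappa\equiv k \bmod 2(p-1)$. At such a point $\Theta$ specializes to $z^{\kappa/2-1}$, which is what makes the twist below self-dual. As $U$ is small, $g=\f(\kappa)$ is a $p$-stabilization of a newform $g^\circ$ of level $N$.

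Let $\TT$ be the representation called $\TT_\f$ in \cite[Remark 1.4]{BL}. It is a Galois-stable free $\LL$-lattice in the twist by $\Theta^{-1}\circ\chi_\cyc$ of the rank two module $M_U(\f)^*$ of \cite{LZ}, rescaled by $p^{-\mathscr C}$ for a sufficiently large $\mathscr C$. Our requirement on $\mathscr C$ is given in \S\ref{subsec:taut}; it involves neither $K$ nor $c_0$. For classical $\kappa$, we write $\pi_\kappa$ for the specialization maps $\LL\to\cO$ and $\TT\to V_g$, where $V_g$ is the self-dual twist of the representation of $g$. Put $\TT^\ac=\TT\hot\Zp[[\tG]]$.

For uniqueness statements only, we use the following consequence of the big image hypothesis (BI) that is assumed in \cite{BL}.
\begin{itemize}
\item[(BI$'$)] The image of the residual representation of $f$ contains a conjugate of $\mathrm{SL}_2(\mathbb F_p)$.
\end{itemize}

\subsection{Results}
The $p$-stabilized generalized Heegner classes $\fz_g^\chi\in H^1(K_{c_0},V_g\otimes\chi)$, and the characters $\chi$ for which they are defined, are recalled in Definition~\ref{def:GHC}. When $h<\kappa-1$, they are the values of Kobayashi's class $\fz^\ac_{g,c_0}$, normalized as in \cite[Theorem 3.6 and Definition 3.13]{BL}.

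\begin{theorem}\label{thm:main}
Put $c(\lambda)=-1-\lceil(d+1)h\rceil$. For every $c_0$ prime to $pN$ there is a class
\[
\fz^\ac_{\f,c_0}\in H^1\bigl(G,\TT\hot p^{c(\lambda)}\cH_h^+(\tG)\bigr)
\]
with the following properties.
\begin{enumerate}
\item[i)] For every classical $\kappa$ and every character $\chi$ of type $(j,s)$ with $|j|<\kappa/2$, the value of $\fz^\ac_{\f,c_0}(\kappa)$ at $\chi$ is $\fz_{\f(\kappa)}^\chi$.
\item[ii)] After inverting $p$, the class lies in $H^1(G,\TT^\ac[1/p])\,\widehat\otimes_{\cH_0(\tG)}\,\cH_h(\tG)$.
\item[iii)] Assume \textup{(BI$'$)}. Then $\fz^\ac_{\f,c_0}(\kappa)=\fz^\ac_{\f(\kappa),c_0}$ for every classical $\kappa$ at which the right side is defined, that is, whenever $h<\kappa-1$. No other element of the module in \textup{(ii)} has this property.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{BL}, without the hypothesis (IntPR) and without the local irreducibility hypothesis (Irr) made there. Part (i) includes the weight $\kappa=k$ when $f^\lambda$ has critical slope.

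\begin{remark}\label{rem:tensor}
In \cite{BL} the integral module is written $H^1(G,\TT^\ac)\hot p^{c(\lambda)}\cH^+_h(\tG)$. That paper equates such a product with cohomology with distribution coefficients when it bounds Kobayashi's classes (see the proof of its Theorem 3.6), and we have used the same meaning. After inverting $p$, this cohomology equals the actual tensor product, by Proposition~\ref{prop:flat}. Integrally, the image of the actual tensor product can be a smaller lattice, because of torsion in $H^2$; compare \cite[\S2.4]{LZ}. By (ii), our class also lies in $p^{c'}$ times that smaller lattice for some $c'$, but we do not prove that $c'$ is independent of $c_0$.
\end{remark}

\subsection{Related prior work}
The slope zero case is due to Howard \cite{Ho}, Castella \cite{Ca}, Ota \cite{Ot} and Disegni \cite{Di}. For positive slope, the proof in \cite{BL} passes through a $p$-adic $L$-function in families, an explicit reciprocity law, $(\varphi,\Gamma)$-modules and a vanishing theorem for Selmer groups.

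The closest earlier proof is that of Jetchev, Loeffler and Zerbes \cite{JLZ}, which also allows non-split $p$ and non-trivial nebentypus. It was adapted to Shimura curves by Rocha Walchek \cite{RW}, and Rockwood \cite{Ro} develops a related method for spherical pairs. In \cite{JLZ}, a family is built for each twist and each layer of the tower, using the overconvergent projector of \cite{LZ}, which has denominators. One then proves norm relations and congruences between the twists, and glues by a cohomological form of the Amice--V\'elu theorem. We start from the same overconvergent cohomology, but we need none of these steps, since a single class carries all twists and layers from the outset.

Our model is Stevens' construction of $p$-adic $L$-functions, which evaluates an overconvergent modular symbol at one divisor and restricts to $\Zp^\times$. Lemma~\ref{lem:growth} is the sheaf version of the admissibility estimate in that theory \cite{PS}. Kim \cite{Ki} carried Stevens' construction over to Gross points on definite quaternion algebras. The view of Heegner points as values of an automorphic function appears in work of Molina \cite{Mo} and, with measures valued in Galois cohomology, of Fornea \cite{Fo}. Interpolating branching vectors by homogeneous analytic functions goes back to Greenberg and Seveso \cite{GS}. For a single representation, Proposition~\ref{prop:flat} is due to Colmez \cite[Proposition II.3.1]{Co} and Loeffler--Zerbes \cite[\S2.4]{LZ}. What we add is to apply Stevens' construction to the tautological \'etale class.

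\section{The tautological class in families}\label{sec:taut}

\subsection{Values of a cohomology class}\label{subsec:values}
Let $Y$ be the moduli stack $Y_0(Np)$ over $\ZZ[1/Np]$ and let $\oY=Y_{\overline\QQ}$. We write its points as $(E,C)$, with $C\subset E$ of order $p$, and suppress the level $N$ structure. Automorphism groups have order prime to $p$, as $p\geq 5$. A \emph{sheaf} is a countable inverse limit of finite locally constant \'etale sheaves of $p$-power order, possibly with $p$ inverted afterwards. We write $H^i_c$ for the cohomology of the extension by zero to the cusps. The standard facts below hold for finite sheaves and pass to the limit.

For every sheaf $\sF$ we have $H^0_c(\oY,\sF)=0$. Hence the functor $H^1_c(\oY,-)$, which commutes with products, is left exact. Also, for a number field $F$, the Hochschild--Serre sequence gives $H^1_c(Y_F,\sF)=H^1_c(\oY,\sF)^{G_F}$. A Galois-invariant class $\Phi\in H^1_c(\oY,\sF)$ therefore has a \emph{value}
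\[
\Phi(x):=x^*\Phi\in H^1(F,\sF_x)
\]
at every $x\in Y(F)$.

The sheaf $\sF$ is tamely ramified along the cusps, so the groups $H^1_c$ of the fibres of $Y$ form a local system on $\operatorname{Spec}\ZZ[1/Np]$. By the Leray sequence, $\Phi$ extends to a class over $\ZZ[1/Np]$. Thus $\Phi(x)$ is unramified at each prime not dividing $Np$ where the elliptic curve underlying $x$ has good reduction.

\subsection{Sheaves of distributions}
Call $\varphi:\Zp\to\LL$ \emph{$n$-analytic} if $\varphi(a+p^ny)$ lies in the ring $\LL\langle y\rangle$ of restricted power series for every $a\in\Zp$. By Amice's theorem \cite{Am}, the polynomials $\lfloor m/p^n\rfloor!\binom zm$, for $m\geq 0$, form an orthonormal basis of these functions.

Let $x=(E,C)$ be a geometric point of $Y$, and put $T^0_x=\{v\in T_pE: v\bmod p\notin C\}$. Choose a basis $\xi,\eta$ of the linear forms on $T_pE$ such that $\eta\bmod p$ vanishes on $C$. Then $T_x^0$ is the set where $\eta$ is a unit, and $z=\xi/\eta$ identifies $T_x^0/\Zp^\times$ with $\Zp$. Let $\cA_{n,x}$ be the module of functions on $T^0_x$ of the form $\Theta(\eta)^2\varphi(z)$ with $\varphi$ $n$-analytic. It does not depend on the basis, because $\Theta(1+py)\in\LL\langle y\rangle$.

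With the weak topology, the modules $\Hom_\LL(\cA_{n,x},\LL)$ are the stalks of a sheaf on $Y$; see \cite{AIS} or \cite[\S4]{LZ}. Let $\sD_n$ be its twist by $\Theta^{-1}\circ\chi_\cyc$. Since polynomials are dense in the $n$-analytic functions, restriction makes $\sD_n$ a closed subsheaf of $\sD_0$.

The discs $z\equiv a\bmod p^n$ correspond to the cyclic subgroups $D\subset E$ of order $p^n$ with $D\cap C=0$. The disc of $D$ consists of the $v\in T^0_x$ whose image in $E[p^n]$ generates $D$. Let $\phi_D:E\to E/D$ be the quotient map and put $x_D=(E/D,\phi_D(C))$. The dual isogeny $\hat\phi_D$ maps $T^0_{x_D}$ bijectively onto the disc of $D$. In suitable coordinates it is $(\xi,\eta)\mapsto(a\eta+p^n\xi,\eta)$. Hence the maps $\hat\phi_D$ give an isomorphism
\[
\sD_{n,x}=\bigoplus_D\sD_{0,x_D},\qquad\text{that is,}\qquad \sD_n=q_{1*}q_2^*\sD_0,
\]
where $q_1(x,D)=x$ and $q_2(x,D)=x_D$ are the two maps of the Hecke correspondence. By its definition, $U_p^n$ is the composite
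\begin{equation}\label{eq:Up}
H^1_c(\oY,\sD_0)\xrightarrow{\ q_2^*\ }H^1_c(\oY,\sD_n)\lra H^1_c(\oY,\sD_0).
\end{equation}

For a classical $\kappa$, we always write $w=\kappa-2$. Let $\sS_w$ be the sheaf $\operatorname{TSym}^w(T_pE)\otimes L(-w/2)$ of symmetric tensors, which is self-dual under the $w$-th tensor power of the Weil pairing. Write $v_1\cdots v_w$ for the average of $v_1\otimes\dots\otimes v_w$ over all permutations. The specialization map $\spe_\kappa:\sD_0\to\sS_w$ is given by
\begin{equation}\label{eq:sp}
\langle v_1\cdots v_w,\spe_\kappa\mu\rangle=\pi_\kappa(\mu(\Psi)),
\end{equation}
where $\Psi\in\cA_{0,x}$ is any function that specializes at $\kappa$ to $\prod_i\langle v_i,\cdot\,\rangle$.

\subsection{The class $\Phi$}\label{subsec:taut}
For $g=\f(\kappa)$, the representation $V_g$ is the $g$-isotypic quotient of $H^1(\oY,\sS_w(1))$. By Poincar\'e duality there is a unique, Galois-invariant, class
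\[
\Phi_g\in H^1_c(\oY,\sS_w\otimes V_g)
\]
such that pairing with $\Phi_g$ is the quotient map $H^1(\oY,\sS_w(1))\to V_g$. The following result is part of the construction of $\TT$, and it is the only fact about Coleman families that we use.

\begin{theorem}[{Loeffler--Zerbes \cite[Theorem 4.6.6]{LZ}}]\label{thm:LZ}
If $U$ is small enough, $H^1_c(\oY,\sD_0)[1/p]$ contains a Galois-stable free $\LL[1/p]$-module $M$ of rank two on which the Hecke operators act through $\f$. There is a perfect Galois-equivariant pairing $M\times\TT[1/p]\to\LL[1/p]$. For each classical $\kappa$, it specializes under $\spe_\kappa$ and $\pi_\kappa$ to the Poincar\'e pairing.
\end{theorem}

Take dual bases $(m_1,m_2)$ of $M$ and $(t_1,t_2)$ of $\TT[1/p]$, and put
\[
\Phi=m_1\otimes t_1+m_2\otimes t_2\in H^1_c(\oY,\sD_0\otimes_\LL\TT)[1/p].
\]
This class is Galois-invariant and satisfies
\begin{equation}\label{eq:Phi}
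U_p\Phi=\ba\Phi,\qquad(\spe_\kappa\otimes\pi_\kappa)\Phi=\Phi_{\f(\kappa)}.
\end{equation}
We take $\mathscr C$ so large that $\Phi$ lies in $H^1_c(\oY,\sD_0\otimes\TT)$, a group which is torsion-free by left exactness.

\begin{defn}
Let $\sD^\ba\subset\sD_0$ be the subsheaf of those $\mu$ with $\ba^n\mu\in\sD_n$ for all $n\ge0$. Such a $\mu$ extends to each $\cA_{n,x}$, with $\mu(\cA_{n,x})\subset\ba^{-n}\LL$. For $D$ of order $p^n$ as above, let
\[
r_D:\sD^\ba_x\xrightarrow{\ \ba^n\ }\sD_{n,x}\lra\sD_{0,x_D}
\]
be multiplication by $\ba^n$ followed by projection to the $D$-component.
\end{defn}

\begin{lemma}\label{lem:growth}
The class $\Phi$ lies in $H^1_c(\oY,\sD^\ba\otimes\TT)$. If $x$ and $D$ are defined over $F$, then $r_D(\Phi(x))=\Phi(x_D)$ in $H^1(F,\sD_{0,x_D}\otimes\TT)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Up} and \eqref{eq:Phi}, the class $\ba^n\Phi$ is the image of $q_2^*\Phi\in H^1_c(\oY,\sD_n\otimes\TT)$. So $\Phi$ is killed by the map
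\[
\sD_0\lra\prod_n\sD_0/\sD_n,\qquad\mu\longmapsto(\ba^n\mu)_n,
\]
whose kernel is $\sD^\ba$. Left exactness gives the first assertion. It also shows that $\ba^n:\sD^\ba\to\sD_n$ takes $\Phi$ to $q_2^*\Phi$, since the two classes agree in $H^1_c(\oY,\sD_0\otimes\TT)$. Therefore $r_D(\Phi(x))$ is the pullback of $q_2^*\Phi$ to the point $(x,D)$, which is $\Phi(x_D)$.
\end{proof}

\section{Generalized Heegner cycles}\label{sec:GHC}

Throughout this section $\kappa$ is classical, $g=\f(\kappa)$ and $\lambda_g=\pi_\kappa(\ba)$.

\subsection{Abel--Jacobi classes}
Let $x\in Y(F)$, and let $t\in\sS_{w,x}$ be a vector on which $G_F$ acts by a character $\theta^{-1}$. We write $\AJ_g(x,t)$ for the image of $t$ under
\[
H^0(F,\sS_{w,x}\otimes\theta)\xrightarrow{\ x_*\ }H^2(Y_F,\sS_w(1)\otimes\theta)\lra H^1\bigl(F,H^1(\oY,\sS_w(1))\otimes\theta\bigr)\lra H^1(F,V_g\otimes\theta).
\]
Here $x_*$ is the Gysin map, and the second map comes from the Hochschild--Serre sequence, because $H^2(\oY,\sS_w)=0$. The same recipe on $Y_0(N)$ defines $\AJ_{g^\circ}$.

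\begin{lemma}\label{lem:AJ}
There is a universal sign $\varepsilon$ such that $\AJ_g(x,t)=\varepsilon\,\langle t,\Phi_g(x)\rangle$.
\end{lemma}

\begin{proof}
The projection formula gives $x_*(t)\cup\Phi_g=x_*\langle t,\Phi_g(x)\rangle$ in $H^3_c(Y_F,V_g(1)\otimes\theta)$. Apply the trace map
\[
H^3_c(Y_F,V_g(1)\otimes\theta)\lra H^1\bigl(F,H^2_c(\oY,V_g(1))\otimes\theta\bigr)=H^1(F,V_g\otimes\theta).
\]
The right side becomes $\langle t,\Phi_g(x)\rangle$, because $x$ is a section of $Y_F\to\operatorname{Spec}F$. The Hochschild--Serre sequence is compatible with cup products, up to a sign depending only on the degrees. So, up to that sign, the left side becomes the image of $x_*(t)$ in $H^1(F,H^1(\oY,\sS_w(1))\otimes\theta)$ paired with $\Phi_g$. By the definition of $\Phi_g$, this is $\AJ_g(x,t)$.
\end{proof}

\subsection{CM points}
Let $A/K_{c_0}$ be an elliptic curve with complex multiplication by $\cO_{c_0}$, with level $N$ structure $A[\mathfrak N\cap\cO_{c_0}]$. Put
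\[
x_0=(A,A[\fp^c])\in Y(K_{c_0}).
\]
Choose generators $e$ of $T_\fp A$ and $\bar e$ of $T_{\fp^c}A$. The group $G_{K_{c_0}}$ acts on them by characters $\psi_\fp$ and $\psi_{\fp^c}$ whose product is $\chi_\cyc$. Put $\vartheta=\psi_\fp/\psi_{\fp^c}$.

Let $D_s\subset A[p^s]$ be generated by $e-\bar e$. Let $\phi_s:A\to A_s=A/D_s$ be the quotient map, and put $x_s=(x_0)_{D_s}$. For $s\geq1$, the group $D_s$ is defined over the fixed field $F_s$ of $\vartheta^{-1}(1+p^s\Zp)$.

We recall three facts from the theory of complex multiplication. Put $u=\#\cO_{c_0}^\times/2$. This is $1$ unless $c_0=1$ and $K$ is $\QQ(i)$ or $\QQ(\sqrt{-3})$; in those cases we choose $A$ with good reduction at $p$.
\begin{itemize}
\item The curve $A_s$ has complex multiplication by $\cO_{c_0p^s}$.
\item The character $\vartheta$ maps onto $\Zp^\times$, and $F_s$ is an extension of $K_{c_0p^s}$ of degree $u$.
\item There is a homomorphism $\rho:\Zp^\times\to\tG$, with finite kernel and open image, such that $\rho(\vartheta(\sigma))=\sigma|_{K_{p^\infty}}$.
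\end{itemize}

\subsection{The classes to be interpolated}
For $|j|\le w/2$, the group $G_{F_s}$ acts by $\vartheta^{-j}$ on
\[
t_s^{(j)}=(\phi_se)^{w/2-j}(\phi_s\bar e)^{w/2+j}\in\sS_{w,x_s}.
\]
The generalized Heegner cycle of \cite{BDP} is a projection of the $w$-th power of the graph of $\phi_s$. It lies in the fibre over $A_s$, where its class is the map induced by $\phi_s$ on symmetric tensors. The $\vartheta^j$-component of its Abel--Jacobi image is therefore
\[
z_s^{(j)}=\AJ_{g^\circ}(A_s,t_s^{(j)})\in H^1(F_s,V_{g^\circ}\otimes\vartheta^j);
\]
see \cite[\S3.4]{JLZ} for this description. Our basis of symmetric tensors is the one for which the congruences of \cite[\S3.2]{BL} hold, and it differs from that of \cite{JLZ} by binomial coefficients. All that follows is valid for any choice of $e$, $\bar e$ and the generator of $\Zp(1)$.

The two degeneracy maps $\pr_1,\pr_2:Y\to Y_0(N)$ send $(E,C)$ to $E$ and to $E/C$. For $s\geq1$ they send $x_s$ to $A_s$ and to $A_{s-1}$. The composite of $\phi_s$ with the quotient map $A_s\to A_{s-1}$ is $p\phi_{s-1}$. Hence the isomorphism $\pr^\lambda_*=\pr_{1*}-\lambda_g^{-1}\pr_{2*}$ from $V_g$ to $V_{g^\circ}$ satisfies
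\begin{equation}\label{eq:stab}
\pr^\lambda_*\AJ_g(x_s,t_s^{(j)})=z_s^{(j)}-p^{\kappa-2}\lambda_g^{-1}\res\bigl(z_{s-1}^{(j)}\bigr).
\end{equation}
The right side is the $p$-stabilized class of conductor $c_0p^s$ in \cite[Definition 3.5]{BL}, restricted to $F_s$ if $u>1$.

\begin{defn}\label{def:GHC}
Let $s\ge1$. A character $\chi$ of $\tG$ has \emph{type $(j,s)$} if $\chi(\rho(z))=z^j$ for all $z\in1+p^s\Zp$. For such a $\chi$ with $|j|\le w/2$, put
\[
\fz_g^\chi=u^{-1}\lambda_g^{-s}\,\cor_{F_s/K_{c_0}}\AJ_g(x_s,t_s^{(j)})\in H^1(K_{c_0},V_g\otimes\chi).
\]
\end{defn}

The factor $u^{-1}$ converts corestriction from $F_s$ into corestriction from $K_{c_0p^s}$. For $h<\kappa-1$, Kobayashi's class $\fz^\ac_{g,c_0}$ is by definition the distribution of order $h$ whose $\vartheta^j$-twist, in the layer $K_{c_0p^s}$, is sent by $\pr^\lambda_*$ to $\lambda_g^{-s}$ times the $p$-stabilized class. By \eqref{eq:stab} and Shapiro's lemma, its value at $\chi$ is $\fz_g^\chi$.

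\section{Interpolation of generalized Heegner cycles}\label{sec:interp}

\subsection{Construction of the class}
At the point $x_0$ we use the coordinates
\[
\xi=\langle e,\cdot\,\rangle,\qquad\eta=\langle\bar e,\cdot\,\rangle,\qquad z=\xi/\eta.
\]
The disc of $D_s$ is then $z\in1+p^s\Zp$. For a locally analytic function $\varphi$ on $\Zp^\times$, define a function on $T^0_{x_0}$ by
\[
\widetilde\varphi=\Theta(\xi\eta)\,\varphi(z)=\Theta(\eta)^2\,\Theta(z)\varphi(z)\quad\text{if }z\in\Zp^\times,
\]
and by $\widetilde\varphi=0$ elsewhere. If $\varphi$ is $n$-analytic with $n\geq1$, then $\widetilde\varphi\in\cA_{n,x_0}$. So each $\mu\in\sD^\ba_{x_0}$ defines a distribution $\varphi\mapsto\mu(\widetilde\varphi)$ on $\Zp^\times$. Let $I(\mu)$ be its pushforward to $\tG$ along $\rho$. As a power series,
\[
I(\mu)=\sum_{m\ge0,\ \delta\in\Delta}\mu(\widetilde\varphi_{m,\delta})\,(\gamma-1)^m\delta,
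\]
where $\varphi_{m,\delta}(z)=\binom\tau m$ if $\rho(z)=\gamma^\tau\delta$, and $\varphi_{m,\delta}(z)=0$ if $\rho(z)\notin\Gamma\delta$.

\begin{lemma}\label{lem:I}
The map $I$ is a continuous $G_{K_{c_0}}$-equivariant homomorphism $\sD^\ba_{x_0}\to\LL\hot p^{c(\lambda)}\cH^+_h(\tG)$.
\end{lemma}

\begin{proof}
Let $n\geq 0$ be the least integer with $m<p^n$, so that $n\le\ell(m)$ and $\binom\tau m$ is $n$-analytic in $\tau$. The $\Gamma$-coordinate of $\rho(z)$ is $\tau=\beta p^{-1}\log z$ for some $\beta\in\Zp$. Its $\Delta$-coordinate is constant on the cosets of $1+p^{d+1}\Zp$. Hence $\varphi_{m,\delta}$ is $(n+d+1)$-analytic, and
\[
\mu(\widetilde\varphi_{m,\delta})\in\lambda^{-(n+d+1)}\LL\subset p^{c(\lambda)-\lfloor h\ell(m)\rfloor}\LL.
\]
Each of these coefficients is continuous in $\mu$.

For $\sigma\in G_{K_{c_0}}$ we have $\xi\circ\sigma=\psi_{\fp^c}(\sigma)\xi$ and $\eta\circ\sigma=\psi_\fp(\sigma)\eta$. So $\sigma$ multiplies $\Theta(\xi\eta)$ by $\Theta(\chi_\cyc(\sigma))$, which cancels the twist in the definition of $\sD_0$. It multiplies $z$ by $\vartheta(\sigma)^{-1}$. Therefore
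\begin{equation}\label{eq:equiv}
(\sigma\mu)(\widetilde\varphi)=\mu(\widetilde{\varphi_\sigma}),\qquad\text{where }\varphi_\sigma(z)=\varphi(\vartheta(\sigma)^{-1}z).
\end{equation}
This says that $I(\sigma\mu)=\rho(\vartheta(\sigma))^{-1}I(\mu)$, which is the required equivariance.
\end{proof}

\begin{defn}
Using Lemmas~\ref{lem:growth} and~\ref{lem:I}, and the fact that $u$ is a $p$-adic unit, we put
\[
\fz^\ac_{\f,c_0}=\varepsilon u^{-1}\,I\bigl(\Phi(x_0)\bigr)\in H^1\bigl(K_{c_0},\TT\hot p^{c(\lambda)}\cH_h^+(\tG)\bigr).
\]
\end{defn}

\subsection{Proof of the interpolation formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
We first check that the class is unramified outside $\Sigma$. At a prime not dividing $Np$, the coefficient module is unramified, so the class restricts to a homomorphism on the inertia group. Since $A$ has potentially good reduction, this homomorphism vanishes on an open subgroup, by \S\ref{subsec:values}. The coefficients are torsion-free, so it is zero. Hence the class comes from $G$.

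Let $g=\f(\kappa)$ and let $\chi$ have type $(j,s)$, with $|j|\le w/2$. The value of $\fz^\ac_{\f,c_0}(\kappa)$ at $\chi$ is the image of $\varepsilon u^{-1}\Phi(x_0)$ under $J_\chi\otimes\pi_\kappa$, where
\[
J_\chi:\sD^\ba_{x_0}\lra L(\chi),\qquad J_\chi(\mu)=\pi_\kappa\mu\bigl(\widetilde{\chi^{-1}\circ\rho}\bigr).
\]
Let $\varphi$ be the function equal to $z^{-j}$ on $1+p^s\Zp$ and to $0$ elsewhere, and put $J(\mu)=\pi_\kappa\mu(\widetilde\varphi)$. We have
\[
\chi^{-1}(\rho(z))=\sum_{\sigma\in\Gal(F_s/K_{c_0})}\chi(\sigma)\,\varphi(\vartheta(\sigma)z).
\]
By \eqref{eq:equiv}, $J$ is $G_{F_s}$-equivariant and $J_\chi=\sum_\sigma\sigma J\sigma^{-1}$. Hence $J_\chi=\cor_{F_s/K_{c_0}}\circ J\circ\res$ on cohomology.

The function $\widetilde\varphi$ is supported on the disc of $D_s$. At $\kappa$ it specializes there to $\xi^{w/2-j}\eta^{w/2+j}$. The isogenies $\phi_s$ and $\hat\phi_s$ are adjoint for the Weil pairing, so the pullback of this polynomial by $\hat\phi_s$ is
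\[
\langle\phi_se,\cdot\,\rangle^{w/2-j}\,\langle\phi_s\bar e,\cdot\,\rangle^{w/2+j}.
\]
By \eqref{eq:sp}, this means that $J(\mu)=\lambda_g^{-s}\langle t_s^{(j)},\spe_\kappa r_{D_s}(\mu)\rangle$. Now Lemma~\ref{lem:growth}, equation \eqref{eq:Phi} and Lemma~\ref{lem:AJ} give
\[
(J\otimes\pi_\kappa)\bigl(\res\Phi(x_0)\bigr)=\lambda_g^{-s}\,\langle t_s^{(j)},\Phi_g(x_s)\rangle=\varepsilon\lambda_g^{-s}\AJ_g(x_s,t_s^{(j)}).
\]
Corestricting to $K_{c_0}$ and multiplying by $\varepsilon u^{-1}$ yields $\fz_g^\chi$.
\end{proof}

\subsection{Tensor products and uniqueness}
What remains is commutative algebra. Put $X=\gamma-1$ and
\[
R=\LL[[\Gamma]]=\cO[[S,X]],\qquad B=\LL\hot\cH_h^+(\Gamma)=\prod_{m\ge0}p^{-\lfloor h\ell(m)\rfloor}\LL\cdot X^m .
\]
Then $\TT^\ac$ is finite free over $R$, and $\TT\hot\cH_h^+(\tG)=\TT^\ac\otimes_RB$.

The group $G$ has finite $p$-cohomological dimension, and its cohomology with finite $p$-primary coefficients is finite. So there is a bounded complex $P^\bullet$ of finite free $R$-modules with isomorphisms
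\begin{equation}\label{eq:perfect}
H^i(G,\TT^\ac\otimes_RW)\cong H^i(P^\bullet\otimes_RW),
\end{equation}
natural in the finitely generated $R$-module $W$; see \cite[\S\S3.4, 4.2]{Ne}. Passing to the limit, \eqref{eq:perfect} holds whenever $W$ is a countable inverse limit of finite modules, and in particular for $W=B$. As $H^1(G,\TT^\ac)$ is finitely generated over $R$, the completed tensor product in Theorem~\ref{thm:main}(ii) is $H^1(G,\TT^\ac)\otimes_RB[1/p]$. That part of the theorem is thus a consequence of the next statement.

\begin{proposition}\label{prop:flat}
The natural map $H^1(G,\TT^\ac)\otimes_RB[1/p]\to H^1(G,\TT^\ac\otimes_RB)[1/p]$ is an isomorphism.
\end{proposition}

\begin{proof}
By \eqref{eq:perfect}, it suffices to show that $B[1/p]$ is flat over $R'=R[1/p]$. For this we check that $\Tor_1^{R'}(R'/\mathfrak q,B[1/p])=0$ for every prime $\mathfrak q$ of $R'$.

A prime of height at most one is principal, and $B[1/p]$ is torsion-free because it lies in the domain $\LL[1/p][[X]]$. This settles such primes.

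Any other prime $\mathfrak q$ has residue field finite over $L$. It therefore contains irreducible distinguished polynomials $Q_1(S)$ and $Q_2(X)$. The ring $R'/(Q_1,Q_2)=L[S]/Q_1\otimes_LL[X]/Q_2$ is a product of fields, one of which is $R'/\mathfrak q$. The sequence $(Q_1,Q_2)$ is regular on $R$. It is also regular on $B$, because $B/Q_1B$ embeds in the domain $(L[S]/Q_1)[[X]]$. The Koszul complex now gives $\Tor_1^{R'}(R'/(Q_1,Q_2),B[1/p])=0$, and the group we want is a direct summand of this one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
The group $\mathrm{SL}_2(\mathbb F_p)$ is perfect and $K_{c_0p^\infty}/\QQ$ is solvable. So (BI$'$) implies that the residual representation has no invariants under $G_{K_{c_0p^\infty}}$. Hence $H^0(G,\TT^\ac/\mathfrak m_R\TT^\ac)=0$. Choosing $P^\bullet$ minimal, we get $P^i=0$ for $i\le0$. By \eqref{eq:perfect}, a class in $H^1(G,\TT^\ac\otimes_RW)$ is then an element of $P^1\otimes_RW$. In other words it is a vector with entries in $W$, and this description is natural in $W$.

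Suppose that $h<\kappa-1$, and take $W=\cO\otimes\cH_h^+(\Gamma)$, the specialization of $B$ at $\kappa$. The difference $\fz^\ac_{\f,c_0}(\kappa)-\fz^\ac_{\f(\kappa),c_0}$ is a vector of power series of logarithmic order $h$. Fix a character $\chi_1$ of type $(1,s)$ for some $s$. By (i), these power series vanish at the restriction to $\Gamma$ of $\chi_1^{j}\nu$, for all $\nu$ of finite order and all $|j|\le w/2$. There are $\kappa-1>h$ such integers $j$. By the uniqueness theorem of Amice--V\'elu and Vi\v{s}ik \cite{AV,Vi}, a power series of order $h$ with these zeros is zero.

Finally, take $W=B$. The difference of two classes with the same specializations is a vector of power series in $X$ whose coefficients lie in $\LL[1/p]$ and vanish at infinitely many classical points. It is therefore zero.
\end{proof}

\end{document}
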